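\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\QSym{{\it QSym}}
\def\WSym{{\bf WSym}}
\def\A{{\mathcal A}}
\def\PP{{\mathcal P}}
\def\RR{{\mathcal R}}
\def\EE{{\mathbb E}}
\def\SG{{\mathfrak S}}
\def\<{\langle}
\def\>{\rangle}
\def\shuffle{\mathbin{\sqcup\!\sqcup}}

\title[Stochastic binary shuffle bases]
{Stochastic binary shuffle bases of quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the bases of quasi-symmetric functions which multiply like
binary words under the shuffle product, and whose elements are convex
combinations of fundamental functions. No compatibility with a coproduct is
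assumed. The families having these two properties are in bijection with
oriented paintboxes carrying a nondecreasing function on each interval. We
compute their expansions, and decide by an explicit criterion which of them are
bases. As a consequence, Luoto's matroid-friendly basis, suitably normalized,
is singled out by one element of degree two.
\end{abstract}

\maketitle

\section{Introduction}

Gessel's algebra $\QSym$ \cite{Ge}, taken here over the real numbers, has two
classical bases indexed by compositions $I=(i_1,\ldots,i_k)$, the monomial and
the fundamental functions
\begin{equation}
M_I=\sum_{n_1<\cdots<n_k}x_{n_1}^{i_1}\cdots x_{n_k}^{i_k},
\qquad
F_I=\sum_{J\ \text{refines}\ I}M_J\,.
\end{equation}
Encode $I$ by the word $W_I=a^{i_1-1}b\cdots a^{i_k-1}b$. We call \emph{binary
shuffle family} a collection of quasi-symmetric functions $Z_I$, homogeneous of
degree $|I|$, with $Z_\emptyset=1$ and
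\begin{equation}\label{shufZ}
Z_IZ_J=\sum_K\<W_K|W_I\shuffle W_J\>Z_K\,,
\end{equation}
the bracket being the multiplicity of $W_K$ in the shuffle. For instance,
$Z_1Z_2=Z_{12}+2Z_{21}$. This is the rule obeyed by multiple zeta values when
they are written as iterated integrals.

Novelli and Thibon \cite{NT} proved that some of these families are bases.
Their main result, derived from a sub-coalgebra of $\WSym$, is an explicit
matrix which turns any basis multiplying by the shuffle of compositions into a
basis satisfying \eqref{shufZ}. Liu and Tang \cite{LT} have since parametrized
the bases of the first kind whose coproduct is deconcatenation. Guo, Xiang and
Zhang \cite{GXZ} have parametrized the bases of the second kind having a certain
prescribed coproduct. In both cases the coproduct is essential, since a Hopf
morphism to $\QSym$ is determined by a single character \cite{ABS}.

The structure constants in \eqref{shufZ} are nonnegative, as are those of the
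$F_I$, and one would like the transition matrices to be nonnegative as well.
This never happens for the bases of \cite{GXZ}, nor for those which \cite{NT}
builds from products of primitive elements (Proposition~\ref{prop:nogo}). Let us
say that a binary shuffle family is \emph{stochastic} if
\begin{equation}
Z_I=\sum_J\pi_{IJ}F_J\quad\text{with}\quad \pi_{IJ}\ge0,\quad
\sum_J\pi_{IJ}=1\,.
\end{equation}
The last condition says that $Z_I$ and $F_I$ have the same exponential
specialization. What are the stochastic binary shuffle bases?

The answer comes in three steps. First, we attach a stochastic family to each
\emph{decorated paintbox}, that is, to each set of disjoint oriented
subintervals of $(0,1)$ carrying nondecreasing functions
(Proposition~\ref{prop:constr}). Next, we find which of these families are bases
(Theorem~\ref{thm:basis}). Finally, we prove that every stochastic family comes
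from exactly one decorated paintbox (Theorem~\ref{thm:main}). This is our main
result. Since no coproduct is available, we evaluate the family on alphabets
having a large exponential part, and compare analytic estimates with bounds on
the degrees of polynomials.

Oriented paintboxes are due to Gnedin and Olshanski \cite{GO}, who used them to
describe the characters of $\QSym$ which are nonnegative on the $F_I$. One of
our bases is known in another guise: up to a symmetry and to scalar factors, it
is the basis of Luoto \cite{Lu}. This is explained in Section~\ref{sec:other},
where we also discuss the positive families which are not stochastic. We do not
classify those.

\section{Binary words and nondecreasing functions}

\subsection{Iterated integrals}\label{sec:iter}

Let $\A$ be the shuffle algebra spanned by the $W_I$. A binary shuffle family is
the same thing as a morphism of graded algebras $Z:\A\to\QSym$.

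Let $q$ be a function on $[0,T]$ belonging to $L^p$ for all finite $p$. With the
convention $q(t_0)=0$, define a linear form on $\A$ by
\begin{equation}\label{eq:zq}
z_q(W_I)=\int_{0<t_1<\cdots<t_k<T}\ \prod_{j=1}^k
\frac{(q(t_j)-q(t_{j-1}))^{i_j-1}}{(i_j-1)!}\,dt_1\cdots dt_k\,.
\end{equation}
We shall always write $f(t)=q(t)-t$ and $v=a-b$. Let $\tilde W_I$ be the result
of substituting $v$ for $a$ in $W_I$. If $q$ is smooth and $q(0)=0$, then
$z_q(w)$ is the iterated integral in which $a$ stands for $dq$ and $b$ for $dt$.
Hence $z_q$ is a character of $\A$ by Chen's lemma, and
\begin{equation}\label{eq:tilde}
z_q(\tilde W_I)=z_f(W_I)\,.
\end{equation}
Both facts extend to all $q$ by density in $L^p$.

The matrix $(c_{IJ})$ of \cite{NT}, which relates compositions of equal length,
is that of the invertible change of variables
\begin{equation}
\sum_I c_{IJ}\prod_{s=1}^ku_s^{i_s-1}=\prod_{s=1}^k(u_s+\cdots+u_k)^{j_s-1}.
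\end{equation}
Thus the elements $Y_I=\prod_s(i_s-1)!\,\sum_Jc_{IJ}\tilde W_J$ form a
homogeneous basis of $\A$. Expanding the exponentials of both sides of
\begin{equation*}
\sum_s u_sf(t_s)=\sum_s(u_s+\cdots+u_k)(f(t_s)-f(t_{s-1})),
\end{equation*}
we find
\begin{equation}\label{eq:Y}
z_q(Y_I)=\int_{0<t_1<\cdots<t_k<T}f(t_1)^{i_1-1}\cdots f(t_k)^{i_k-1}
\,dt_1\cdots dt_k\,.
\end{equation}
Set $\sigma(t)=\int_0^tf^2$. Writing $t=\int_0^t1$ and cutting the domain of
integration into simplices, we see that
\begin{equation}\label{eq:K}
\int_0^T\sigma(t)^kf(t)^d\,t^m\,dt
\end{equation}
is the value of $z_q$ on an element of $\A$ of degree $3k+d+m+1$, which depends
neither on $q$ nor on $T$.

\subsection{Positive characters}

The following lemma is a variant of the description of limits of words given in
\cite{CE,Ger}. We include a proof, since our words all end with $b$, which
allows $q$ to be unbounded.

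\begin{lemma}\label{lem:char}
Let $\chi$ be a character of $\A$ such that $\chi(W_I)\ge0$ for all $I$, and
$\chi(b)=T>0$. Then $\chi=z_q$ for a nondecreasing function
$q:[0,T)\to[0,\infty)$, unique up to a null set.
\end{lemma}

\Proof
For $w=b^{n_0}ab^{n_1}\cdots ab^{n_p}$ with $p,n_p\ge1$, let $V_w$ be the
symmetric function on $[0,T]^p$ given by
\begin{equation}
V_w(t)=\prod_{j=0}^p\frac{(t_{j+1}-t_j)^{n_j}}{n_j!}
\quad\text{for}\quad 0=t_0\le t_1\le\cdots\le t_{p+1}=T.
\end{equation}
This is the volume of the set of positions of the letters $b$ which produce $w$
when the letters $a$ sit at the $t_j$. Extending $V$ linearly, we have therefore
\begin{equation}\label{eq:V}
V_{w\shuffle w'}(t)=\sum_{|S|=p}V_w(t_S)V_{w'}(t_{S^c})\,.
\end{equation}
Since $T\chi(w)=\chi(b\shuffle w)$, the nonnegative numbers
$m(n)=n_0!\cdots n_p!\,\chi(w)$ satisfy
$Tm(n)=\sum_jm(n_0,\ldots,n_j+1,\ldots,n_p)$. By de Finetti's theorem, the
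nonnegative solutions of this recursion are the moments of the finite measures
on the simplex $\{u_j\ge0,\ \sum u_j=T\}$. Applying this after shifting $n_p$ by
one, we get a finite symmetric measure $\nu_p$ on $[0,T]^p$ such that
\begin{equation}
\chi(w)=\int\frac{V_w(t)}{T-\max t}\,d\nu_p\,,
\end{equation}
the quotient being extended by continuity.

Let $\rho_m(t)=(T-t)(t/T)^m$. The function $\rho_m(\max t)$ equals $V_{w_m}$ for
a linear combination $w_m$ of words, and $\chi(w_m)\to\nu_p\{\max t=T\}$ as
$m\to\infty$. But \eqref{eq:V} gives
$\chi(w_m)^2\le\binom{2p}{p}\|\nu_{2p}\|\sup\rho_m\to0$. So $\nu_p$ is carried
by $[0,T)^p$, and $\chi(w)=\int V_w\,d\mu_p$ with $\mu_p=\nu_p/(T-\max t)$.

For polynomials $P_j$ vanishing at $T$, \eqref{eq:V} now yields
\begin{equation}
\prod_{j=1}^p\int P_j\,d\mu_1=p!\int\prod_{j=1}^pP_j(t_j)\,d\mu_p\,.
\end{equation}
After multiplication by $\prod(T-t_j)$, the measures $p!\,\mu_p$ and
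$\mu_1^{\otimes p}$ are finite and have the same moments, so they are equal.
Integrating first over the positions of the letters $a$, we obtain \eqref{eq:zq}
with $q(t)=\mu_1[0,t]$. In particular, $\int q^p=p!\,\chi(a^pb)$ is finite.
Uniqueness follows from \eqref{eq:K}, since $\chi$ determines the moments
$\int f(t)t^mdt$.
\qed

\subsection{Mixed alphabets}

The exponential alphabet $y\EE$ is the limit of $N$ variables equal to $y/N$.
Thus, $M_I(y\EE)$ is $y^n/n!$ if $I=(1^n)$, and $0$ otherwise. We shall evaluate
quasi-symmetric functions on the ordinal sums
\begin{equation}\label{eq:X}
X=y_0\EE+x_1+y_1\EE+\cdots+x_r+y_r\EE\qquad(x_i,y_i\ge0).
\end{equation}
The map $G\mapsto G(X)$ is a character, nonnegative on the $M_I$, and $G(X)$ is
a polynomial in $x$ and $y$. We put $T=M_1(X)$, and denote by $L_i$ and $R_i$
the sums of all the $x_j$ and $y_j$ standing to the left and to the right of
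$x_i$ in \eqref{eq:X}.

\section{A probabilistic construction}

\subsection{Decorated paintboxes}

A \emph{decorated paintbox} $\PP$ is a finite or countable set, possibly empty,
of disjoint nonempty open intervals $B\subseteq(0,1)$, each of them endowed with
\begin{itemize}
\item a sign $\varepsilon_B=\pm1$;
\item a nondecreasing map $q:B\to\bar B$, taken up to a null set, and not almost
everywhere equal to the identity.
\end{itemize}
We set $q(\tau)=\tau$ outside the intervals, and $\varphi(\tau)=q(\tau)-\tau$.
The endpoints of $B$ are called $\alpha_B$ and $\beta_B$, in such a way that
$\alpha_B-\beta_B$ has sign $\varepsilon_B$.

Given $X$, tile the dilated interval $TB$ by copies of $B$ scaled by
$y_0,x_1,\ldots,x_r,y_r$, from left to right if $\varepsilon_B=1$, and from right
to left otherwise. Put a rescaled copy of $\varphi$ on the tile of each $x_i$.
In other words, define $f_X$ on $[0,T]$ by
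\begin{equation}\label{eq:fX}
f_X(\alpha_BL_i+\tau x_i+\beta_BR_i)=x_i\,\varphi(\tau)
\qquad(B\in\PP,\ \tau\in B,\ 1\le i\le r),
\end{equation}
and $f_X=0$ elsewhere. The function $q_X(t)=t+f_X(t)$ is nondecreasing.

Let $\Gamma$ be the graph of $q$, completed by vertical segments into a monotone
curve from $(0,0)$ to $(1,1)$. It is totally ordered, and consists of open arcs
$\Gamma_B$, with endpoints $(\alpha_B,\alpha_B)$ and $(\beta_B,\beta_B)$, and of
points of the diagonal. Let $\mu_b$ and $\mu_a$ be the probability measures on
$\Gamma$ for which respectively the abscissa and the ordinate are uniform. They
have no atoms.

Cut a sequence $s=(s_1,\ldots,s_n)$ of distinct points of $\Gamma$ into
\emph{runs}: these are the maximal factors contained in one arc $\Gamma_B$, and
the single points lying in no arc. Set $\Phi(s)=0$ unless each run lies entirely
before the next one on $\Gamma$. In that case, let $\Phi(s)$ be the product over
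the runs of the following factors. A run in $\Gamma_B$ with descent composition
$C$ gives $F_C$ if $\varepsilon_B=1$, and $F_{\bar C}$ if $\varepsilon_B=-1$,
where $\bar C$ is the mirror image of $C$. A point lying in no arc gives $F_1$.

\begin{proposition}\label{prop:constr}
For $W_I=w_1\cdots w_n$, let
\begin{equation}\label{eq:ZP}
Z_I^\PP=\int_{\Gamma^n}\Phi(s)\,d\mu_{w_1}(s_1)\cdots d\mu_{w_n}(s_n)\,.
\end{equation}
Then $Z_I^\PP(X)=z_{q_X}(W_I)$ for all $X$, and $Z^\PP$ is a stochastic binary
shuffle family.
\end{proposition}

\Proof
Suppose first that $y=0$. The completed graph $\Gamma_X$ of $q_X$ carries two
measures $\mu_b^X,\mu_a^X$, given by the Lebesgue measure of the abscissa and of
the ordinate. By \eqref{eq:zq}, $z_{q_X}(W_I)$ is the mass of the set of
increasing sequences for $\bigotimes_j\mu^X_{w_j}$.

Send a pair $(s,i)$ to the copy of $s$ above the tile of $x_i$ if $s$ lies in an
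arc, and to $Ts$ otherwise. For each letter $w$, this maps
$\mu_w\otimes\sum_ix_i\delta_i$ to $\mu_w^X$. Fix $s_1,\ldots,s_n$. The images
of $(s_1,n_1),(s_2,n_2),\ldots$ increase exactly when the runs are in order and,
along each run in an arc $\Gamma_B$, the sequence $\varepsilon_Bn_j$ is weakly
increasing, strictly so at the descents of $s$. The sum of the corresponding
monomials $\prod x_{n_j}$ is $\Phi(s)(X)$, as required.

The case of arbitrary $y$ follows on replacing $y_i\EE$ by $N$ variables
$y_i/N$, since the functions \eqref{eq:fX} then converge uniformly.

As $z_{q_X}$ is a character, \eqref{shufZ} holds. Products of fundamental
functions are $F$-positive, hence so is $Z_I^\PP$. The sum of its coefficients
is $n!\,Z_I^\PP(\EE)$, which is $1$ because $q_\EE(t)=t$.
\qed

\subsection{A criterion for bases}

For a composition $I$ of length $k$, set
\begin{equation}
\lambda_I=\sum_{B\in\PP}\varepsilon_B^{\,k-1}
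\prod_{j=1}^k\int_B\varphi(\tau)^{i_j-1}d\tau\,.
\end{equation}

\begin{theorem}\label{thm:basis}
The family $Z^\PP$ is a basis of $\QSym$ if and only if $\lambda_I\ne0$ whenever
$I=(n)$ with $n\ge2$, or $I$ has two different parts.
\end{theorem}

\Proof
It is equivalent to ask that the $U_I=Z^\PP(Y_I)$ form a basis. By \eqref{eq:Y},
they multiply by the shuffle of compositions. The parametrization used in the
previous proof gives
\begin{equation}
U_I=\int_{[0,1]^k}\prod_j\varphi(\tau_j)^{i_j-1}
\Bigl(\sum x_{n_1}^{i_1}\cdots x_{n_k}^{i_k}\Bigr)d\tau\,,
\end{equation}
with the same conditions on the indices $n_j$. If the inner sum is not zero, it
is a product over the runs of $\tau$. A run corresponding to the factor $H$ of
$I$ contributes $M_H$ or $M_{\bar H}$, according to its sign, plus terms of
smaller length.

Hence the linear map $M_I\mapsto U_I$ preserves the filtration by length. The
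associated graded algebra of $\QSym$ is the shuffle algebra of compositions, on
which we get an algebra endomorphism $\Lambda$. All degrees being finite
dimensional, the $U_I$ form a basis iff $\Lambda$ is onto, that is, iff it is
onto modulo products of elements of positive degree.

Modulo such products, only the sequences with a single run contribute, and the
antipode of the shuffle algebra gives $\bar I\equiv(-1)^{k-1}I$. Thus
$\Lambda(I)\equiv\lambda_II$ for $I\ne(1)$, while $\Lambda$ fixes $(1)$. By
Radford's theorem \cite{Rad}, the Lyndon compositions form a basis of the
quotient. Finally, $\lambda_I$ does not depend on the order of the parts, and
$I$ has a Lyndon rearrangement iff it has a single part or two different parts.
\qed

\begin{corollary}\label{cor:basis}
If $\PP$ is not empty, all its signs are positive, and $\varphi\ge0$ or
$\varphi\le0$, then $Z^\PP$ is a basis.
\end{corollary}

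Indeed, the terms of $\lambda_I$ are then nonzero and of the same sign.

\subsection{Examples and matrices}

When $\PP$ consists of the interval $(0,1)$ with the positive sign, the
coefficient of $F_J$ in $Z_I^\PP$ is the probability that a sequence of
independent points with laws $\mu_{w_j}$ has descent composition $J$. In this
case, $Z^\PP$ is the restriction to $\A$ of one of the universal morphisms of
\cite{ABS}.

\begin{example}{\rm
Take $q(\tau)=\tau^\gamma$ with $\gamma>0$, $\gamma\ne1$. Put $u_j=\gamma$ if
$w_j=a$, and $u_j=1$ if $w_j=b$. Writing $C(\pi)$ for the descent composition of
a permutation $\pi$, we obtain the basis
\begin{equation}
Z_I=\sum_{\pi\in\SG_n}
\frac{u_1\cdots u_n}
{u_{\pi(1)}(u_{\pi(1)}+u_{\pi(2)})\cdots(u_{\pi(1)}+\cdots+u_{\pi(n)})}
\,F_{C(\pi^{-1})}\,,
\end{equation}
in which one recognizes the rational moulds of \cite[Section 6]{NT}. Here are
the matrices for $\gamma=2$. Column $I$ is the expansion of $Z_I$, and the
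indices are $2,11$ and $3,21,12,111$.
\begin{equation}
\frac16\left(\begin{array}{rr}2&3\\4&3\end{array}\right)
\qquad\qquad
\frac1{60}\left(\begin{array}{rrrr}
6&5&10&10\\
24&15&30&20\\
14&25&10&20\\
16&15&10&10
\end{array}\right)
\end{equation}
One checks that
$Z_1Z_2=\frac13F_3+F_{21}+F_{12}+\frac23F_{111}=Z_{12}+2Z_{21}$.
}\end{example}

\section{The classification}

Let $e_n=M_{1^n}$ and $h_n=\sum_{I\vDash n}M_I$. We write $G\le H$ when $H-G$
has nonnegative coefficients on the monomial basis.

\begin{theorem}\label{thm:main}
For a binary shuffle family $Z$, the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is stochastic;
\item[(ii)] $e_n\le Z_I\le h_n$ for all $n$ and all $I\vDash n$;
\item[(iii)] $Z=Z^\PP$ for a decorated paintbox $\PP$.
\end{itemize}
Moreover, $\PP$ is unique. The stochastic binary shuffle bases are therefore in
bijection with the decorated paintboxes satisfying the condition of
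Theorem~\ref{thm:basis}.
\end{theorem}

We have seen that (iii) implies (i), and (i) implies (ii) because
$e_n\le F_J\le h_n$. For uniqueness, observe that $Z^\PP$ determines all the
$f_X$, by Lemma~\ref{lem:char}. The one-letter alphabet $X=1$ gives $\varphi$.
For $X=y_0\EE+1+y_1\EE$, the part of degree $m$ in $y$ of $\int f_X^2\,t^mdt$ is
\begin{equation}
\sum_B(\alpha_By_0+\beta_By_1)^m\int_B\varphi^2\,.
\end{equation}
These polynomials determine a measure on $[0,1]^2$ whose atoms are exactly the
pairs $(\alpha_B,\beta_B)$.

For the rest of this section we assume (ii), and we prove (iii). We have
$Z_1=M_1$. For each $X$ with $T>0$, Lemma~\ref{lem:char} provides a
nondecreasing function $q=q_X$ such that $Z_I(X)=z_q(W_I)$. We have to show that
$f=f_X$ is of the form \eqref{eq:fX}. Each integral \eqref{eq:K} is now the
value at $X$ of a fixed quasi-symmetric function of degree $3k+d+m+1$. Note also
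that $f=0$ for $X=T\EE$, since $e_n$ and $h_n$ agree on this alphabet.

\subsection{Estimates}

\begin{lemma}\label{lem:est}
Let $A=\int_0^Tf^2$. Then $f\ge-(3A)^{1/3}$, and for $d\ge2$,
\begin{equation}
\int_0^T|f|^d\le C\,(1+A)^{(d+1)/3},
\end{equation}
where $C$ depends on $d$ and $x$, but not on $y$.
\end{lemma}

\Proof
Write $f=\bar f+(q-T)_+$, where $\bar f(t)=\min(q(t),T)-t$, so that
$|\bar f|\le|f|$. If $\bar f(t)=h>0$, then $t+h\le T$, and
$\bar f(t+u)\ge h-u$ for $0<u<h$. If $\bar f(t)=-h<0$, then $t\ge h$, and
$\bar f(t-u)\le u-h$ for $0<u<h$. In both cases $A\ge h^3/3$. This proves the
first assertion, and gives $\int|\bar f|^d\le(3A)^{(d-2)/3}A$.

Next, $\int q^{n-1}/(n-1)!=Z_n(X)\le h_n(X)$. For $\lambda>0$ such that all
$\lambda x_i<1$, it follows that
\begin{equation}
\lambda\int_0^Te^{\lambda q}\le\sum_n\lambda^nh_n(X)
\le e^{\lambda T}\prod_i(1-\lambda x_i)^{-1}.
\end{equation}
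Hence $\int(q-T)_+^d$ is bounded independently of $y$.
\qed

\begin{proposition}\label{prop:p3}
There is a constant $c\ge0$ such that $\int_0^Tf_X^2=c\sum_ix_i^3$ for all $X$.
\end{proposition}

\Proof
A quasi-symmetric function of degree $n$ vanishing at $\EE$ does not involve
$M_{1^n}$, so that its value at $X$ has degree at most $n-2$ in $y$. In
particular, $A=(cM_3+c'M_{12}+c''M_{21})(X)$. Take $X=y\EE+1$ or $X=1+y\EE$, and
let $y\to\infty$. Then $A$ is $c+c'y$ or $c+c''y$, and it suffices to prove that
$A=o(T)$.

We already know that $A=O(T)$, and that $\int f(t)t^mdt=O(T^m)$. So the
functions $u\mapsto f(Tu)$ are bounded in $L^2[0,1]$ and tend weakly to $0$. The
same is then true of their tensor squares in $L^2([0,1]^2)$. Hence, for a
homogeneous polynomial $H$ of degree $n-4$,
\begin{equation}\label{eq:weak}
\int_{s<t}H(s,t,T)f(s)f(t)\,ds\,dt=o(T^{n-2}).
\end{equation}
If $\tilde W_I$ has length $n$ and contains $d\ge3$ letters $v$, then
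\eqref{eq:zq}, \eqref{eq:tilde} and Lemma~\ref{lem:est} give
\begin{equation}\label{eq:high}
z_q(\tilde W_I)=O\Bigl(T^{n-d-1}\int|f|^d\Bigr)
=O\bigl(T^{n-2(d+1)/3}\bigr)=o(T^{n-2}).
\end{equation}

Now fix $n=2k+1\ge5$ and consider, with powers taken for concatenation,
\begin{equation}
D=\Bigl(\frac{aa+bb}2\Bigr)^kb-\Bigl(\frac{ab+ba}2\Bigr)^kb\,.
\end{equation}
Both terms are convex combinations of words $W_I$, so that by (ii),
\begin{equation}\label{eq:upper}
z_q(D)\le h_n(X)-e_n(X)=\frac{T^{n-2}}{(n-2)!}+o(T^{n-2}).
\end{equation}
On the other hand, $\frac12(ab+ba)=bb+\frac12(bv+vb)$, and $\frac12(aa+bb)$
exceeds this by $\frac12vv$. Up to words with at least three letters $v$, we
have thus
\begin{equation}
D\equiv\frac12\sum_{i+j=k-1}b^{2i}\,vv\,b^{2j+1}.
\end{equation}
Put $P(t)=t^{2i}/(2i)!$ and $Q(t)=(T-t)^{2j+1}/(2j+1)!$. Then
\begin{equation}
z_q(b^{2i}vvb^{2j+1})=\frac12\int_0^T(P'Q-PQ')f^2
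+\int_{s<t}P'(s)Q'(t)f(s)f(t)\,ds\,dt\,.
\end{equation}
Indeed, for smooth $f$ with $f(0)=0$, the left-hand side is
$\int_{s<t}P(s)Q(t)\,df(s)\,df(t)$, and one integrates twice by parts. The
general case follows by density. Here $P'Q\ge0$, and the sum of the $-PQ'$ over
$i+j=k-1$ is
\begin{equation}
\frac{T^{n-3}+(T-2t)^{n-3}}{2\,(n-3)!}\ge\frac{T^{n-3}}{2\,(n-3)!}\,.
\end{equation}
With \eqref{eq:weak} and \eqref{eq:high}, this gives
\begin{equation}
z_q(D)\ge\frac{A\,T^{n-3}}{8\,(n-3)!}+o(T^{n-2}).
\end{equation}
Comparing with \eqref{eq:upper}, we get $\limsup A/T\le8/(n-2)$. As $n$ is
arbitrarily large, $A=o(T)$.
\qed

\medskip
If $c=0$, all the $f_X$ vanish, and $Z$ comes from the empty paintbox. We assume
from now on that $c>0$.

\subsection{Dependence on the exponential part}

Fix $r\ge1$ and $x_1,\ldots,x_r>0$. By Proposition~\ref{prop:p3}, the function
$\sigma(t)=\int_0^tf^2$ maps $[0,T]$ onto an interval $[0,S]$ which does not
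depend on $y$. For $0<s<S$, set
\begin{equation}
\theta(s)=\inf\{t\,|\,\sigma(t)>s\},\qquad g(s)=f(\theta(s)).
\end{equation}
The function $\theta$ is increasing and right-continuous, satisfies
$\sigma(\theta(s))=s$, and sends $ds$ to $f^2dt$. By \eqref{eq:K},
\begin{equation}\label{eq:Kkdm}
K_{k,d,m}(X)=\int_0^Ss^kg(s)^d\,\theta(s)^m\,ds
\end{equation}
is the value of a quasi-symmetric function of degree $3k+d+m+3$. It is $O(T^m)$
by Lemma~\ref{lem:est} and Proposition~\ref{prop:p3}, so \emph{its degree in $y$
is at most $m$}.

An integrable function on $(0,S)$ is determined by its moments. The case
$(d,m)=(1,0)$ shows therefore that $g$ does not depend on $y$, and the case
$(0,1)$ that $\theta$ is affine in $y$. It is convenient to use the variables
$y'_0=y_0$ and $y'_j=x_j+y_j$ ($j\ge1$), and to write
\begin{equation}\label{eq:affine}
\theta(s)=\eta(s)+\sum_{j=0}^r\kappa_j(s)\,y'_j\,,
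\end{equation}
where $\eta$ and $\kappa=(\kappa_0,\ldots,\kappa_r)$ may depend on $x$ but not
on $y$. By right-continuity, this holds for all $s$. Letting $y_j\to\infty$, we
see that $\kappa_j$ is nondecreasing, with values in $[0,1]$. So the values of
$\kappa$ form a chain for the componentwise order, and its fibres are intervals.
Taking $y=0$, we get $|\eta|\le\sum x_i$.

We mark by a star the objects attached to $r=1$, $x_1=1$. Let $\nu$ be the image
of $ds$ under $\kappa^*$, a measure on $[0,1]^2$.

\begin{lemma}
The measure $\nu$ is purely atomic.
\end{lemma}

\Proof
Let $r=1$, $x_1=1$, and $s<s'$. The set of zeros of $f$ in
$[\theta(s),\theta(s')]$ has measure
$\theta(s')-\theta(s)-\int_s^{s'}g^{-2}$. This is nonnegative at $y=0$. At
$y=(1,1)$, it is therefore at least $\sum_j(\kappa_j(s')-\kappa_j(s))$. For this
value of $y$, it follows that $\kappa$ is constant on the image under $\sigma$
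of any open interval where $f$ does not vanish. Since $f$ has at most countably
many discontinuities, countably many such intervals carry the whole measure
$f^2dt$.
\qed

\subsection{Localization}

Let $\RR$ be the algebra of polynomials in $x_1,\ldots,x_r$ spanned by the
monomials in which no exponent is equal to $1$. The characters of $x_j+y_j\EE$
and of $y'_j\EE$ agree modulo $x_j^2$. Hence
\begin{equation}\label{eq:R}
G(X)\in\RR[y'_0,\ldots,y'_r]\qquad\text{for all }G\in\QSym.
\end{equation}
For $1\le i\le r$, let $\xi_i(\alpha,\beta)\in[0,1]^{r+1}$ be the vector whose
first $i$ entries are $\alpha$, and whose other entries are $\beta$.

\begin{lemma}\label{lem:loc}
Let $\psi$ be a polynomial on $[0,1]^{r+1}$, or the indicator function of a
closed subset. For $k,d,e\ge0$, the integral
\begin{equation}
\int_0^Ss^kg^d\eta^e\,\psi(\kappa)\,ds
\end{equation}
is, as a function of $x$, a homogeneous element of $\RR$ of degree $3k+d+e+3$.
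Its coefficient on the pure power of $x_i$ is
\begin{equation}
\int_0^cs^k(g^*)^d(\eta^*)^e\,\psi(\xi_i(\kappa^*))\,ds\,.
\end{equation}
\end{lemma}

\Proof
Insert \eqref{eq:affine} into \eqref{eq:Kkdm}, and extract the coefficient of a
monomial of degree $m-e$ in $y'$. By \eqref{eq:R}, this proves the first
assertion when $\psi$ is a monomial. If we set $x_i=1$ and $x_j=0$ for $j\ne i$,
the polynomial $K_{k,d,m}(X)$ becomes the one for $r=1$, $x_1=1$, in the
variables $y'_0+\cdots+y'_{i-1}$ and $y'_i+\cdots+y'_r$. Extracting the same
coefficient gives the second assertion.

The indicator function of a closed set is a bounded pointwise limit of
polynomials. The integrals then converge for each $x$. Since their degree does
not depend on $\psi$, they converge coefficientwise, and both assertions pass to
the limit.
\qed

\medskip
Let $(\alpha_B,\beta_B)$ be the atoms of $\nu$, where $B$ is for the moment a
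mere label, and let $c_B>0$ be their masses. The component of degree $3$ of
$\RR$ is spanned by the $x_i^3$. So the case $k=d=e=0$ of the lemma shows that
the image of $ds$ under $\kappa$ is
\begin{equation}\label{eq:law}
\sum_B\sum_{i=1}^rc_B\,x_i^3\,\delta_{\xi_i(\alpha_B,\beta_B)}\,.
\end{equation}

\begin{lemma}\label{lem:nodiag}
We have $\alpha_B\ne\beta_B$ for all $B$.
\end{lemma}

\Proof
We take $y=0$, $x=(1,\ldots,1)$, and let $r\to\infty$.

For $d\ge2$, the function $K_{0,d-2,0}(X)=\int f^d$ does not depend on $y$. By
\eqref{eq:R}, it only involves $M_I$ without parts equal to $1$. On our
alphabet, it is thus a polynomial in $r$ of degree at most $(d+1)/2$. By the
Cauchy--Schwarz inequality, $\int f^3=O(r^{3/2})$, whence $\int f^3=O(r)$. As
$f\ge-(3cr)^{1/3}$ and $\int f^2=cr$, we deduce that $\int|f|^3=O(r^{4/3})$.
H\"older's inequality now gives
\begin{equation}
\int f^4\le\Bigl(\int|f|^3\Bigr)^{2/3}\Bigl(\int f^6\Bigr)^{1/3}=O(r^{17/9}),
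\end{equation}
whence $\int f^4=O(r)$. Consequently, an interval of length $O(\sqrt r)$ has
mass $O(r^{3/4})$ for $f^2dt$.

Suppose that $\alpha_B=\beta_B=\alpha$, and let $\Pi$ be the fibre of $\kappa$
over $(\alpha,\ldots,\alpha)$. For general $x$, Lemma~\ref{lem:loc} shows that
$\int_\Pi\eta^2ds$ is a combination of the $r^2$ monomials $x_i^2x_j^3$, where
$i=j$ is allowed. It lies between $0$ and $c(\sum x_i^3)(\sum x_i)^2$.
Restricting to two variables, we see that its coefficients are bounded
independently of $r$.

At $x=(1,\ldots,1)$ we have thus $\int_\Pi\eta^2ds=O(r^2)$, while $\Pi$ has
length $c_Br$ by \eqref{eq:law}. So $\eta=O(\sqrt r)$ on at least half of $\Pi$.
But $\theta=\eta+\alpha r$ on $\Pi$. Some interval of length $O(\sqrt r)$ has
therefore mass at least $c_Br/2$ for $f^2dt$, a contradiction.
\qed

\subsection{End of the proof}

By Lemma~\ref{lem:nodiag}, the points $\xi_i(\alpha_B,\beta_B)$ are pairwise
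distinct. By \eqref{eq:law}, the fibre $\Pi_{B,i}$ of $\kappa$ over such a point
$\xi$ is an interval of length $c_Bx_i^3$, and these intervals cover almost all
of $(0,S)$. The left endpoint $s_{B,i}$ of $\Pi_{B,i}$ is the measure of
$\{\kappa\le\xi\}$ minus $c_Bx_i^3$. By Lemma~\ref{lem:loc}, it is a cubic form
in $\RR$, whose coefficient on $x_i^3$ is the left endpoint $s_B^*$ of
$\Pi_B^*$.

Applying the lemma again, we see that
\begin{equation}\label{eq:mom}
\int_{\Pi_{B,i}}(s-s_{B,i})^kg(s)\,ds
\end{equation}
belongs to $\RR$, has degree $3k+4$, and has coefficient
$\int_{\Pi_B^*}(s-s_B^*)^kg^*ds$ on $x_i^{3k+4}$. By H\"older's inequality, its
absolute value is at most $(c_Bx_i^3)^{k+3/4}(\int g^4)^{1/4}$, and $\int g^4$
is a polynomial in $x$. So \eqref{eq:mom} is $O(x_i^{3k+9/4})$ as $x_i\to0$, and
is divisible by $x_i^{3k+3}$. The monomials $x_i^{3k+3}x_j$ with $j\ne i$ being
excluded from $\RR$, it is a multiple of $x_i^{3k+4}$. The same argument applies
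with $\eta$ in place of $g$. Comparing moments, we obtain for almost all
$u\in(0,c_B)$
\begin{equation}
g(s_{B,i}+x_i^3u)=x_i\,g^*(s_B^*+u),\qquad
\eta(s_{B,i}+x_i^3u)=x_i\,\eta^*(s_B^*+u).
\end{equation}

Let $\varphi$ be the function $f$ of the one-letter alphabet $X=1$, and let
$\tau=\eta^*(s_B^*+u)+\beta_B$ be the corresponding value of $\theta$. As $u$
varies, $\tau$ describes a set $E_B$, and $du$ is sent to $\varphi^2d\tau$ on
$E_B$. Up to null sets, the $E_B$ form a partition of $\{\varphi\ne0\}$. Since
$y'_0+\cdots+y'_{i-1}=L_i$ and $y'_i+\cdots+y'_r=x_i+R_i$, we have at the point
$s_{B,i}+x_i^3u$
\begin{equation}\label{eq:final}
\theta=\alpha_BL_i+\tau x_i+\beta_BR_i,\qquad g=x_i\,\varphi(\tau).
\end{equation}

It remains to check that these data form a decorated paintbox. Take $r=2$ and
$y=0$. Let $(\alpha,\beta)$ be the atom labelled $B$, say with $\alpha>\beta$.
As $(\alpha,\beta,\beta)\le(\alpha,\alpha,\beta)$, the interval $\Pi_{B,1}$
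precedes $\Pi_{B,2}$. Since $\theta$ is increasing,
\begin{equation}
\tau x_1+\beta x_2\le\alpha x_1+\tau'x_2
\qquad\text{for almost all }\tau,\tau'\in E_B.
\end{equation}
Letting $x_2$, and then $x_1$, tend to $0$ along a sequence, we get
$E_B\subseteq(\beta,\alpha)$ up to a null set. If $\alpha<\beta$, the
inequalities are reversed. We now identify $B$ with the open interval having
endpoints $\alpha,\beta$, and give it the sign of $\alpha-\beta$.

Two distinct atoms of $\nu$ are comparable, say
$(\alpha,\beta)\le(\alpha',\beta')$. The values of $\kappa$ form a chain, so
that, looking at the first and last entries, we must have
\begin{equation}
(\alpha,\alpha,\beta)\le(\alpha',\beta',\beta')
\quad\text{and}\quad
(\alpha,\beta,\beta)\le(\alpha',\alpha',\beta').
\end{equation}
Thus $\max(\alpha,\beta)\le\min(\alpha',\beta')$, and the intervals $B$ are
disjoint. It follows that $\varphi$ vanishes almost everywhere outside them,
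that $E_B=B\cap\{\varphi\ne0\}$ up to a null set, and that
$\int_B\varphi^2=c_B>0$.

For arbitrary $r$ and $y$, \eqref{eq:final} now gives
\begin{equation}
\int_0^Tf_X^3\,t^mdt=\int_0^Sg\,\theta^mds
=\sum_{B,i}x_i^4\int_B\varphi(\tau)^3
(\alpha_BL_i+\tau x_i+\beta_BR_i)^md\tau\,.
\end{equation}
These are the moments of the cube of the function \eqref{eq:fX}, which is
therefore equal to $f_X$ almost everywhere.

Finally, $\tau+\varphi(\tau)$ is nondecreasing, being the function $q$ of $X=1$.
For $X=\EE+1+\EE$, the function $f_X$ vanishes on the two outer tiles of $3B$.
Since $q_X$ is nondecreasing, it maps the middle tile into its closure. Hence
$\tau+\varphi(\tau)$ maps $B$ into $\bar B$. We have obtained a decorated
paintbox $\PP$, and $Z=Z^\PP$ by Proposition~\ref{prop:constr}. This proves
Theorem~\ref{thm:main}.
\qed

\section{Relations with other bases}\label{sec:other}

\subsection{Luoto's basis}

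Take the single interval $(0,1)$, with the positive sign and $q=1$. The points
of type $a$ then precede those of type $b$ on $\Gamma$. So $Z_I$ is the mean of
$F_{C(\pi)}$ over the permutations $\pi$ whose smallest values occupy the
positions of the letters $a$ of $W_I$.

Let $H=(n_1,\ldots,n_m)$ record the lengths of the maximal blocks of equal
letters of $W_I$, read from right to left. Let $\omega$ be the involution of
$\QSym$ induced by reading permutations backwards. Comparing with the definition
of the basis $N_H$ of \cite{Lu}, we find
\begin{equation}\label{eq:luoto}
Z_I=\frac{\omega(N_H)}{n_1!\cdots n_m!}\,.
\end{equation}
In this case, Corollary~\ref{cor:basis} is contained in Luoto's theorem that the
$N_H$ form a basis over the integers, and \eqref{shufZ} is another form of his
product rule. See also Derksen \cite{De} for the related specialization between
matroid invariants. The classification shows that this example is extremal.

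\begin{corollary}
Exactly four stochastic binary shuffle families have $Z_2=F_2$ or $Z_2=F_{11}$.
They are the images of \eqref{eq:luoto} under the group generated by $\omega$
and by $F_J\mapsto F_{\bar J}$.
\end{corollary}

\Proof
We have $Z_2^\PP=\frac12M_1^2+M_2\int\varphi$, so the condition is
$\int\varphi=\pm\frac12$. Since $|\int_B\varphi|\le\frac12|B|^2$, it holds iff
$\PP$ has the single interval $(0,1)$, with $q=1$ or $q=0$, and either sign.
Changing the sign replaces $F_J$ by $F_{\bar J}$. Exchanging $q=1$ and $q=0$
complements the descent sets. The composite of these two operations is $\omega$.
\qed

\subsection{Triangular bases}

The next statement needs no normalization.

\begin{proposition}\label{prop:nogo}
If a binary shuffle basis has nonnegative coefficients on the $M_J$, then
$M_{11}$ occurs in $Z_2$.
\end{proposition}

\Proof
Otherwise $Z_2^3$ lies in the span of $M_6,M_{42},M_{24},M_{222}$. The five Dyck
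words of length $6$ occur in $ab\shuffle ab\shuffle ab$. By positivity, the five
corresponding $Z_I$ lie in this space of dimension four, which is impossible.
\qed

\medskip
The element $Z_2$ is primitive, hence proportional to $M_2$, in the bases of
\cite{GXZ} and in the bases of \cite{NT} attached to products of primitive
generators. None of these is therefore positive. Likewise, no positive basis
specializes to the multiple zeta values at $x_n=1/n$, since $M_{11}$ diverges
there.

\subsection{The normalization}

For an $F$-positive binary shuffle family, it is enough to check that the
coefficients add up to $1$ in degree $3$. Indeed, $Z_{111}=Z_1^3/6$ then forces
$Z_1=M_1$. Applying Lemma~\ref{lem:char} at $X=\EE$, we get
$\int f^2=z_q(Y_3)=0$, so that $Z_I(\EE)=1/|I|!$ for all $I$.

Some normalization is however needed in Theorem~\ref{thm:main}. Formula
\eqref{eq:ZP} makes sense for any monotone curve $\Gamma$ with any set of
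disjoint oriented arcs, whose endpoints need not lie on the diagonal, and it
still defines an $F$-positive binary shuffle family. Our estimates do not apply
in this generality, and we do not know whether every positive family arises in
this way from a possibly unbounded curve.

\begin{thebibliography}{99}

\bibitem{ABS} M. Aguiar, N. Bergeron and F. Sottile,
{\it Combinatorial Hopf algebras and generalized Dehn--Sommerville relations},
Compos. Math. {\bf 142} (2006), 1--30.

\bibitem{CE} H. S. Choi and S. N. Evans,
{\it Doob--Martin compactification of a Markov chain for growing random words
sequentially}, arXiv:1605.03512.

\bibitem{De} H. Derksen,
{\it Symmetric and quasi-symmetric functions associated to polymatroids},
J. Algebraic Combin. {\bf 30} (2009), 43--86.

\bibitem{Ger} J. Gerstenberg,
{\it General erased-word processes: product-type filtrations, ergodic laws and
Martin boundaries}, arXiv:1712.00384.

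\bibitem{Ge} I. Gessel,
{\it Multipartite $P$-partitions and inner products of skew Schur functions},
Contemp. Math. {\bf 34} (1984), 289--301.

\bibitem{GO} A. Gnedin and G. Olshanski,
{\it Coherent permutations with descent statistic and the boundary problem for
the graph of zigzag diagrams}, Int. Math. Res. Not. (2006), Art. ID 51968.

\bibitem{GXZ} L. Guo, H. Xiang and B. Zhang,
{\it Isomorphism between Hopf algebras for multiple zeta values},
arXiv:2512.24732.

\bibitem{LT} R. I. Liu and M. Tang,
{\it Shuffle bases and quasisymmetric power sums}, arXiv:2310.09371.

\bibitem{Lu} K. W. Luoto,
{\it A matroid-friendly basis for the quasisymmetric functions},
J. Combin. Theory Ser. A {\bf 115} (2008), 777--798.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
{\it Binary shuffle bases for quasi-symmetric functions}, arXiv:1305.5032.

\bibitem{Rad} D. E. Radford,
{\it A natural ring basis for the shuffle algebra and an application to group
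schemes}, J. Algebra {\bf 58} (1979), 432--454.

\end{thebibliography}

\end{document}
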